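\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\skal}[2]{(#1\,|\,#2)}

\title{Weyl Deformation Quantization of Enlarged Poisson Algebras\\
via a Single Comparison Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Honegger, Rieckers and Schlafer on the
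strict deformation quantization of Poisson algebras of measures over a
pre-symplectic space of any dimension. Rieffel's continuity condition is read off
from one inequality, which compares two arbitrary regular representations at two
arbitrary values of $\hbar$, zero included. The inequality needs only the Weyl
relations, a Gaussian integral and Plancherel's theorem. It replaces both the
Stone--von Neumann theorem and Rieffel's deformation theory. For degenerate forms
it yields continuity on the whole measure algebra, under the hypotheses from which
lower semicontinuity on $\dR$ was originally derived.
\end{abstract}

\section{Introduction}

Honegger, Rieckers and Schlafer \cite{HRS} extended the field-theoretic Weyl
quantization of \cite{BHR} from almost periodic functions to Fourier transforms of
measures on a pre-symplectic test function space $(E,\sigma)$. Their main result
is stated in \cite[Section~6]{HRS} and condensed there in Summary~2. It says that
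the conditions of Dirac and von Neumann hold in every family of representations,
and that Rieffel's condition holds in every family of integration type if $\sigma$
is non-degenerate. For degenerate $\sigma$ it gives lower semicontinuity of the
norm along well-matched, gauge invariant families. We prove this result anew as
Theorem~\ref{thm:main}. The difficult part is Rieffel's condition, and the idea
for it can be explained in finite dimensions.

\subsection{Comparison of norms in finite dimensions}

Let $\pi$ and $\pi'$ be continuous representations of the Weyl relations over a
finite dimensional space $V$, with Planck parameters $\hbar$ and $\lambda$. We
have to compare the norms of $\pi(\mu)=\int d\mu(f)\,\pi(f)$ and of $\pi'(\mu)$.
To this end we couple $\pi(f)$ to the translation by $f$ on $L^2(V)$. Fourier
transformation decomposes the coupled operator into the gauge transforms
$e^{iF(f)}\pi(f)$, $F\in V'$. On the other hand, an explicit isometry compresses a
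multiple of it to $\pi'(f)$ times a Gaussian in $f$. Hence, for a suitable
Euclidean norm on $V$,
\begin{equation}\label{eq:comp}
\norm{\pi'(\mu)}\le\sup_{F\in V'}\norm{\pi(e^{iF}\mu)}
+\int_V d|\mu|(f)\,\bigl(1-e^{-|\lambda-\hbar|\,|f|^2/4}\bigr).
\end{equation}
If $\hbar\sigma$ is non-degenerate, gauge transformations are conjugations by Weyl
operators. In the classical theory they are translations of phase space. In both
cases the supremum is $\norm{\pi(\mu)}$, and Rieffel's condition follows by
exchanging $\pi$ and $\pi'$.

\subsection{Overview on earlier work and on the proof}

For non-degenerate $\sigma$, the proof in \cite{HRS} uses Kastler's form
\cite{Kastler} of the Stone--von Neumann theorem to pass to the
$L^2$-representation, and then imports continuity from Rieffel's memoir
\cite{Rieffel}. Van Nuland \cite{vN} takes the same two steps for the resolvent
algebra. Rieffel's theory also admits degenerate forms (cf.~\cite{FP}), but its
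norm must then still be related to that of the given representation. For fixed
$\hbar$, Kanda \cite{Kanda} has recently shown representation independence of the
norm for all finite Borel measures on a separable symplectic Hilbert space with a
compatible complex structure.

The shortest method known to us for varying the parameter, and the closest to
ours, is due to Gerhold and Shalit \cite{GS1}; see \cite{GPSS,GS2} for higher
noncommutative tori and for unitary groups. They compress Weyl operators from a
larger Fock space to a smaller one, and find the Gaussian factor of
\eqref{eq:comp} with the same constant $\frac14$. That computation compares two
particular representations. Other representations are reached in a second step,
in \cite{GS1} through the structure theory of the rotation algebras. For the
present theorem the second step would again be a uniqueness theorem, together with
a substitute for it when $\hbar\sigma$ is degenerate.

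Our simplification is that no second step occurs: one compression, of about the
same length, handles all representations, all forms and all parameters. Its
ingredients are not new. For $\lambda=\hbar$ it is a twisted version of Fell's
absorption principle \cite{Fell}, combined with almost invariant vectors as in
\cite{Hulanicki,CW}. Gaussian comparison maps between different values of $\hbar$
underlie Werner's treatment of the classical limit \cite{Werner}, and Gaussian
weights are used for magnetic spectral edges by Cornean \cite{Cornean}.

Section~\ref{sec:prelim} fixes the notions. Section~\ref{sec:banach} verifies the
algebraic facts and the limits in total variation. Section~\ref{sec:rep} proves
\eqref{eq:comp} and treats the gauge transforms, and Section~\ref{sec:main}
deduces the theorem. The dominated convergence arguments of
Section~\ref{sec:banach} and Subsection~\ref{sec:wm} are shortened forms of those
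in \cite{HRS}. No result of the works named so far is used in the proofs. The
Appendix delimits the theorem by two examples. One of them shows that a
supplementary assertion of \cite{HRS} on arbitrary Borel measures holds only with
the classical norm that appears in \eqref{eq:liminf} below.

\section{Preliminary notions}\label{sec:prelim}

Throughout, $E$ is a real vector space and $\sigma$ an antisymmetric bilinear form
on it. The letters $\tau$, $\rho$ stand for locally convex Hausdorff topologies on
$E$, with duals $E'_\tau$, $E'_\rho$, and $V$ stands for a finite dimensional
subspace. Hilbert spaces are non-zero, and inner products are linear on the right.

\subsection{Strict deformation quantization}

\begin{definition}[Strict deformation quantization, cf.~\cite{Rieffel,Landsman,HRS}]
Let a Poisson $*$-algebra be densely contained in a commutative $C^*$-algebra, with
embedding $Q_0$. A \emph{strict deformation quantization} adds, for each
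$\hbar\ne0$, an injective, linear, $*$-preserving map $Q_\hbar$ onto a
sub-$*$-algebra of a $C^*$-algebra, such that for all $A$, $B$:
\begin{enumerate}\itemsep=0pt
\item \textbf{[Dirac]}
$\norm{\frac i\hbar[Q_\hbar(A),Q_\hbar(B)]-Q_\hbar(\{A,B\})}\to0$ as $\hbar\to0$;
\item \textbf{[von Neumann]}
$\norm{Q_\hbar(A)Q_\hbar(B)-Q_\hbar(AB)}\to0$ as $\hbar\to0$;
\item \textbf{[Rieffel]} $\hbar\mapsto\norm{Q_\hbar(A)}$ is continuous on $\dR$.
\end{enumerate}
\end{definition}

\subsection{Measures and their Fourier transforms}

Let $M^\tau(E)$ be the space of finite complex $\tau$-Borel measures, with the
total variation norm $\norm{\cdot}_1$. Let $\cM(V)$ consist of those concentrated
on $V$, and let $\cM(E)$ be the closure of $\bigcup_V\cM(V)$. Equivalently,
$\mu\in\cM(E)$ means that $\mu$ is concentrated on the union of an increasing
sequence of finite dimensional subspaces $V_n$. A subset of such a union is Borel
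exactly if it meets each $V_n$ in a Borel set. So $\cM(E)$ does not depend on
$\tau$, and functions of one or several variables which are continuous on finite
dimensional subspaces are measurable for the purposes of Fubini's theorem.

We write $e^{iF}\mu$ for the measure with density $e^{iF(f)}$ with respect to
$\mu$. The phase space is $E'_\tau$, and we put
\[
\wh\mu[F]:=\int_Ed\mu(f)\,e^{iF(f)},\qquad
\norm{\wh\mu}_0:=\sup_{F\in E'_\tau}|\wh\mu[F]|.
\]
A vector space $D$ of linear functionals on $E$ is \emph{separating} if no
$f\ne0$ is annihilated by all of $D$. Such a $D$ restricts onto the full dual $V'$
of each $V$, because a proper subspace of $V'$ annihilates a non-zero vector. By
the Hahn--Banach theorem, $E'_\tau$ and $E'_\rho$ are separating.

\begin{lemma}\label{lem:fourier}
If $\mu\in\cM(E)$ and $\wh\mu$ vanishes on a separating space $D$, then $\mu=0$.
\end{lemma}

\begin{proof}
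Choose $F_1,F_2,\ldots\in D$ such that
$\Phi=(F_j)_j:\bigcup_nV_n\to\dR^{\mathbb N}$ is injective. The finite dimensional
marginals of $\Phi_*\mu$ have the Fourier transforms $\wh\mu[\sum_jt_jF_j]=0$, so
$\Phi_*\mu=0$. For compact $K\subseteq V_n$ the set $\Phi(K)$ is compact, and
$\mu(K)=\Phi_*\mu(\Phi(K))=0$.
\end{proof}

\section{Banach-$*$-algebras and Poisson algebras of measures}\label{sec:banach}

For $\mu,\nu\in\cM(E)$ and a $|\mu|\otimes|\nu|$-integrable kernel $k$, let
$\mu\circ_k\nu\in\cM(E)$ be the image of $k\cdot(\mu\otimes\nu)$ under addition.
Then
\begin{equation}\label{eq:kernel}
\norm{\mu\circ_k\nu}_1\le\iint d|\mu|(f)\,d|\nu|(g)\,|k(f,g)|.
\end{equation}
The kernel $e^{-i\hbar\sigma/2}$ defines the twisted convolution
$\mu\star_\hbar\nu$, and the kernel $\sigma$ defines the bracket $\{\mu,\nu\}_0$.
The involution is $\mu^*(\Lambda):=\overline{\mu(-\Lambda)}$.

For a semi-norm $\kappa$ let $\cM^n_\kappa(E)$ consist of the $\mu\in\cM(E)$ with
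$\int\kappa^n\,d|\mu|<\infty$, and let
$\cM^\infty_\kappa(E):=\bigcap_n\cM^n_\kappa(E)$. Statements involving the bracket
presuppose, as in \cite{HRS}, a semi-norm $\varsigma$ with
$|\sigma(f,g)|\le c\,\varsigma(f)\varsigma(g)$, so that the bracket is defined on
$\cM^1_\varsigma(E)$. Take any set of semi-norms $\kappa$, some finite positive
combination of which dominates $\varsigma$. We call $\cP$ \emph{admissible} if it
is $\bigcap_\kappa\cM^\infty_\kappa(E)$, or the subspace thereof of the measures
which are, respectively, discrete, atomless, finitely supported, or absolutely
continuous on a fixed $V$. These are the classes (I)--(IV) of
\cite[Subsection~3.3]{HRS}.

\begin{proposition}[Quantization of Banach-$*$-type]\label{prop:banach}
Each $(\cM(E),\star_\hbar)$ is a Banach-$*$-algebra. Every admissible $\cP$ is a
sub-$*$-algebra of it, and $(\cP,\star_0,\{\cdot,\cdot\}_0)$ is a Poisson algebra.
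As $\hbar\to0$,
\begin{align}
\norm{\mu\star_\hbar\nu-\mu\star_0\nu}_1&\to0,
&&\mu,\nu\in\cM(E),\label{eq:vN}\\
\norm{\tfrac i\hbar(\mu\star_\hbar\nu-\nu\star_\hbar\mu)-\{\mu,\nu\}_0}_1&\to0,
&&\mu,\nu\in\cM^1_\varsigma(E).\label{eq:Dirac}
\end{align}
\end{proposition}

\begin{proof}
Both kernels are bounded by a multiple of $(1+\varsigma(f))(1+\varsigma(g))$, and
$1+\kappa(f+g)\le(1+\kappa(f))(1+\kappa(g))$. Hence the moment conditions of $\cP$
are preserved. Each of the four additional properties passes to the ordinary
convolution $|\mu|\star_0|\nu|$, and from there to $\mu\circ_k\nu$ by absolute
continuity. Clearly $\cP^*=\cP$.

By Fubini's theorem the algebraic laws reduce to identities between kernels. For
associativity, the Leibniz rule and the Jacobi identity these are
\begin{gather*}
\sigma(f,g)+\sigma(f+g,h)=\sigma(g,h)+\sigma(f,g+h),\qquad
\sigma(f,g+h)=\sigma(f,g)+\sigma(f,h),\\
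\sigma(f,g+h)\sigma(g,h)+\sigma(g,h+f)\sigma(h,f)+\sigma(h,f+g)\sigma(f,g)=0.
\end{gather*}
Antisymmetry of the bracket and the rules for the involution come from
$\sigma(-f,-g)=\sigma(f,g)=-\sigma(g,f)$. The norm is submultiplicative by
\eqref{eq:kernel}.

The measures in \eqref{eq:vN} and \eqref{eq:Dirac} have the kernels
$e^{-i\hbar\sigma/2}-1$ and $\frac2\hbar\sin(\frac\hbar2\sigma)-\sigma$. These tend
to zero pointwise and are bounded by $2$ and $2|\sigma|$. Now apply
\eqref{eq:kernel} and dominated convergence.
\end{proof}

By Lemma~\ref{lem:fourier}, Fourier transformation identifies $\cP$ with a Poisson
algebra $\wh\cP$ of bounded functions on $E'_\tau$, with pointwise product and
conjugation. Its bracket is the geometric one. Indeed, let $\varsigma$ be
$\tau$-continuous. The differential of $\wh\mu$ along the $\varsigma$-bounded
functionals is the Bochner integral $d_F\wh\mu=i\int d\mu(f)\,e^{iF(f)}[f]$ in the
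complexified completion of $E/\ker\varsigma$. There $\sigma$ is a bounded bilinear
form, so $-\sigma(d_F\wh\mu,d_F\wh\nu)=\wh{\{\mu,\nu\}_0}[F]$.

\section{Representations and the comparison inequality}\label{sec:rep}

A \emph{Weyl system} with parameter $\hbar\in\dR$ is a map $\pi$ from $E$ into the
unitaries of a Hilbert space which is strongly continuous on each $V$ and satisfies
\[
\pi(f)\pi(g)=e^{-\frac i2\hbar\sigma(f,g)}\pi(f+g).
\]
In particular $\pi(f)^*=\pi(-f)$. Weyl systems correspond to the regular
representations of the Weyl algebra. The weak integral
$\pi(\mu):=\int d\mu(f)\,\pi(f)$ obeys $\norm{\pi(\mu)}\le\norm\mu_1$, and by
Fubini's theorem it is a $*$-representation of $(\cM(E),\star_\hbar)$. Such
representations are said to be of \emph{integration type}. If $\pi$ is strongly
$\tau$-continuous, the integral and its bound make sense for all
$\mu\in M^\tau(E)$.

\subsection{Comparison of two Weyl systems}

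\begin{lemma}[Comparison inequality]\label{lem:comp}
Equip $V$ with a Euclidean norm, scaled so that $|\sigma(f,g)|\le|f||g|$ on $V$.
Let $\pi$ on $\cH$ and $\pi'$ on $\cH'$ be Weyl systems with any real parameters
$\hbar$ and $\lambda$. Then \eqref{eq:comp} holds for all $\mu\in\cM(V)$.
\end{lemma}

\begin{proof}
Fix $a>|\lambda-\hbar|/2$ and a unit vector $\Omega\in\cH$. Let $\phi$ be the
positive multiple of $e^{-a|x|^2/2}$ of norm one in $L^2(V)$. Define unitaries
$U(f)$ on $L^2(V,\cH\otimes\cH')$, and an isometry $J$ from $\cH'$ into this
space, by
\[
(U(f)\psi)(x):=(\pi(f)\otimes1)\,\psi(x-f),\qquad
(J\xi)(x):=\phi(x)\,\pi(x)\Omega\otimes\pi'(-x)\xi.
\]
The Weyl relations give
\[
\pi(x)^*\pi(f)\pi(x-f)=e^{-\frac i2\hbar\sigma(f,x)}\,1,\qquad
\pi'(-x)^*\pi'(f-x)=e^{\frac i2\lambda\sigma(f,x)}\pi'(f).
\]
Therefore
\begin{equation}\label{eq:key}
J^*U(f)J=w(f)\,\pi'(f),\qquad
w(f):=\int_Vdx\,\phi(x)\phi(x-f)\,e^{\frac i2(\lambda-\hbar)\sigma(f,x)}.
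\end{equation}
Write $\sigma(f,x)=Sf\cdot x$, where $|Sf|\le|f|$. Substituting $x=y+f/2$ and using
$\sigma(f,f)=0$, we find
\[
w(f)=\exp\Bigl\{-\frac a4|f|^2-\frac{(\lambda-\hbar)^2}{16a}|Sf|^2\Bigr\},
\qquad\text{so that}\qquad e^{-a|f|^2/2}\le w(f)\le1.
\]
By Plancherel's theorem in the variable $x$, the operator
$U(\mu)=\int d\mu(f)\,U(f)$ is unitarily equivalent to multiplication by
$F\mapsto\pi(e^{iF}\mu)\otimes1$. So \eqref{eq:key} yields
\[
\norm{\pi'(\mu)}\le\norm{J^*U(\mu)J}+\norm{(1-w)\mu}_1
\le\sup_{F\in V'}\norm{\pi(e^{iF}\mu)}
+\int_Vd|\mu|(f)\,\bigl(1-e^{-a|f|^2/2}\bigr).
\]
Let $a$ decrease to $|\lambda-\hbar|/2$.
\end{proof}

\subsection{Gauge transformations and folia}

The following property is what one needs to remove the supremum from
\eqref{eq:comp}.

\begin{definition}[Saturated Weyl systems]
A Weyl system $\pi$ is \emph{saturated} if there are a Weyl system $\theta$ with
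the same parameter and a separating space $D$ such that
\begin{equation}\label{eq:sat}
\norm{\theta(e^{iF}\mu)}\le\norm{\pi(\mu)},\qquad
\forall\,F\in D,\quad\forall\,\mu\in\cM(E).
\end{equation}
\end{definition}

We describe the folium of $\pi$-normal states by the set $\cF(\pi)$ of their
characteristic functions. These are the functions
$C(f)=\skal\xi{(\pi(f)\otimes1)\xi}$ with unit vectors $\xi\in\cH\otimes\ell^2$. As
in \cite[Appendix~A]{HRS}, $\pi$ is \emph{partially $E'_\rho$-invariant} if some
$C\in\cF(\pi)$ satisfies $e^{iF}C\in\cF(\pi)$ for all $F\in E'_\rho$, and
\emph{$E'_\rho$-invariant} if every $C\in\cF(\pi)$ does.

The \emph{classical} Weyl system $\pi_0$ has parameter $0$ and lets $\pi_0(f)$ act
on $\ell^2(E'_\tau)$ as multiplication by $F\mapsto e^{iF(f)}$. Thus $\pi_0(\mu)$
is multiplication by $\wh\mu$, and $\norm{\pi_0(\mu)}=\norm{\wh\mu}_0$.

\begin{lemma}\label{lem:sat}
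A Weyl system $\pi$ is saturated in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item $\pi$ is the classical system $\pi_0$;
\item $\sigma$ is non-degenerate and $\hbar\ne0$;
\item $\pi$ is partially $E'_\rho$-invariant for some $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\theta(f)=1$ and $D=E'_\tau$.

(b) Take $\theta=\pi$ and $D=\{\hbar\sigma(\cdot,g)\mid g\in E\}$, and use
$\pi(g)\pi(f)\pi(g)^*=e^{i\hbar\sigma(f,g)}\pi(f)$.

(c) Take $D=E'_\rho$, and let the unit vector $\xi_F$ represent $e^{iF}C$. Let
$\theta$ be the restriction of $\pi\otimes1$ to the cyclic subspace of $\xi_0$. By
the Weyl relations, the assignment
$e^{iF(f)}\theta(f)\xi_0\mapsto(\pi(f)\otimes1)\xi_F$, $f\in E$, preserves inner
products. It extends to an isometry intertwining $e^{iF}\theta$ with
$\pi\otimes1$, whence \eqref{eq:sat}.
\end{proof}

\section{Extended Weyl quantization of $C^*$-type}\label{sec:main}

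\subsection{Quantization maps, statement of the theorem}

Given $*$-representations $\Pi_\hbar$ of $(\cM(E),\star_\hbar)$ for $\hbar\ne0$, put
\[
Q_\hbar(\wh\mu):=\Pi_\hbar(\mu),\qquad Q_0(\wh\mu):=\wh\mu\cong\pi_0(\mu),\qquad
N_\mu(\hbar):=\norm{Q_\hbar(\wh\mu)}.
\]
These maps are well defined by Lemma~\ref{lem:fourier}. If $\Pi_\hbar$ is of
integration type, $\pi_\hbar$ denotes its Weyl system. For $\tau$-continuous
systems we use $N_\mu(\hbar)=\norm{\pi_\hbar(\mu)}$ for all $\mu\in M^\tau(E)$.

\begin{definition}[Well-matched families \cite{HRS}]
A family of integration type is \emph{well-matched} if $\pi_1$ is
$\tau$-continuous and $\pi_\hbar=\pi_1\circ T_\hbar$ for $\hbar\ne0$. Here the
$T_\hbar$ are linear $\tau$-homeomorphisms with
$\sigma(T_\hbar f,T_\hbar g)=\hbar\sigma(f,g)$, such that $T_\hbar f$ is continuous
in $\hbar$ and tends to $0$ as $\hbar\to0$. In the \emph{regular variant}, $\pi_1$
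is any Weyl system and the linear bijections $T_\hbar$ leave each $V$ invariant.
\end{definition}

In \cite{HRS} representations are taken up to quasi-equivalence. This affects
neither norms nor folia, since quasi-equivalent representations have unitarily
equivalent multiples.

\begin{theorem}[Extended Weyl quantization]\label{thm:main}
Let $(E,\sigma)$ be any pre-symplectic space.
\begin{enumerate}
\item For every family $(\Pi_\hbar)$, von Neumann's condition holds for all
$\mu,\nu\in\cM(E)$, and Dirac's condition holds for all
$\mu,\nu\in\cM^1_\varsigma(E)$.

\item Let the family be of integration type. Suppose that $\sigma$ is
non-degenerate, or that each $\pi_\hbar$ is partially $E'_\rho$-invariant for some
$\rho$. Then each $Q_\hbar$ is injective, and $N_\mu$ is continuous on $\dR$ for
every $\mu\in\cM(E)$. Consequently $(Q_\hbar)_{\hbar\in\dR}$ is a strict
deformation quantization of $\wh\cP$ for every admissible $\cP$.

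\item Let the family be well-matched, and let $\mu\in M^\tau(E)$, or
$\mu\in\cM(E)$ in the regular variant. Then $N_\mu$ is lower semicontinuous on
$\dR\setminus\{0\}$. If $\mu\ge0$, it is continuous at~$0$.

\item In the situation of \textup{(c)}, suppose that each $\pi_\hbar$, $\hbar\ne0$,
is $E'_\rho$-invariant, or that $\pi_1$ is partially $E'_\rho$-invariant and
$E'_\rho\circ T_\hbar^{-1}=E'_\rho$ for all $\hbar\ne0$. Then the conclusions of
\textup{(b)} hold. If $\rho\le\tau$, then moreover, for all $\mu$ as in
\textup{(c)},
\begin{equation}\label{eq:liminf}
\liminf_{\hbar\to0}N_\mu(\hbar)\ge\sup_{F\in E'_\rho}|\wh\mu[F]|.
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) is the result of \cite[Subsection~6.2]{HRS}, the non-degenerate case of
(b) is that of \cite[Subsection~6.3.1]{HRS}, and (c), (d) cover the Proposition of
\cite[Subsection~6.3.2]{HRS}. For degenerate $\sigma$, continuity on all of
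$\cM(E)$ was left open there. The right hand side of \eqref{eq:liminf} is also the
bound reached by the proof in \cite{HRS}, where it is identified with
$\norm{\wh\mu}_0$. That is correct if $\rho=\tau$ or $\mu\in\cM(E)$, but not in
general; see Example~\ref{ex:borel}.

\subsection{The conditions of Dirac and von Neumann}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
A $*$-representation of a Banach-$*$-algebra is contractive
\cite[Proposition~I.5.2]{Takesaki}. Apply $\Pi_\hbar$ to the measures in
\eqref{eq:vN} and \eqref{eq:Dirac}.
\end{proof}

\subsection{Rieffel's condition and injectivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
By Lemma~\ref{lem:sat}, $\pi_\hbar$ is saturated for every $\hbar\in\dR$, including
$0$. Let $\theta$ and $D$ belong to $\pi_\hbar$. For $\mu\in\cM(V)$ apply
Lemma~\ref{lem:comp} to $\pi=\theta$ and $\pi'=\pi_\lambda$. Since $D$ restricts
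onto $V'$, the supremum in \eqref{eq:comp} is at most $N_\mu(\hbar)$. Exchanging
$\hbar$ and $\lambda$, we obtain
\begin{equation}\label{eq:modulus}
|N_\mu(\lambda)-N_\mu(\hbar)|\le
\int_Vd|\mu|(f)\,\bigl(1-e^{-|\lambda-\hbar|\,|f|^2/4}\bigr),
\qquad\forall\,\hbar,\lambda\in\dR.
\end{equation}
So $N_\mu$ is continuous by dominated convergence. Since
$|N_\mu-N_\nu|\le\norm{\mu-\nu}_1$ uniformly on $\dR$, the same is true for every
$\mu\in\cM(E)$.

Now let $\pi_\hbar(\mu)=0$. By \eqref{eq:sat}, the Fourier transform of each
measure $\skal\eta{\theta(f)\xi}\,d\mu(f)$ vanishes on $D$. These measures are then
zero by Lemma~\ref{lem:fourier}. Given $V$ and $g\in V$, choose
$\eta=\theta(g)\xi\ne0$. The density is then non-zero near $g$ in $V$. Thus the
restriction of $\mu$ to each $V$ vanishes locally, and so $\mu=0$.

Finally, $Q_\hbar(\wh\cP)=\Pi_\hbar(\cP)$ is a $*$-algebra by
Proposition~\ref{prop:banach}, and (a) supplies the other two conditions. The
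classical $C^*$-algebra is the $\norm\cdot_0$-closure of $\wh\cP$.
\end{proof}

\subsection{Well-matched families, arbitrary Borel measures}\label{sec:wm}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)} and \textup{(d)}]
The matrix elements $\int d\mu(f)\,\skal\eta{\pi_1(T_\hbar f)\xi}$ are continuous
in $\hbar\ne0$ by dominated convergence. Being the supremum of their moduli over
unit vectors, $N_\mu$ is lower semicontinuous there.

Suppose that $C\in\cF(\pi_1)$ and a functional $F$ satisfy
\begin{equation}\label{eq:normal}
e^{iF}\cdot(C\circ T_\hbar)\in\cF(\pi_\hbar),\qquad\forall\,\hbar\ne0.
\end{equation}
If $F\in E'_\tau$, evaluation of $\pi_\hbar(\mu)$ in these states gives
\[
N_\mu(\hbar)\ge\Bigl|\int_Ed\mu(f)\,e^{iF(f)}C(T_\hbar f)\Bigr|
\longrightarrow|\wh\mu[F]|\qquad(\hbar\to0).
\]
Condition \eqref{eq:normal} always holds for $F=0$. For $\mu\ge0$ we have
$N_\mu\le\norm\mu_1=\wh\mu[0]=N_\mu(0)$, which completes (c).

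Under either hypothesis of (d), one $C$ satisfies \eqref{eq:normal} for all
$F\in E'_\rho$. In the first case any $C$ will do. In the second, take the $C$
provided by partial invariance and write the function in \eqref{eq:normal} as
$(e^{iF\circ T_\hbar^{-1}}C)\circ T_\hbar$. This proves \eqref{eq:liminf}. It also
shows that each $\pi_\hbar$, $\hbar\ne0$, is partially $E'_\rho$-invariant, so that
(b) applies.
\end{proof}

\appendix

\section{Two examples on the scope of the theorem}

The examples are not needed for the proof. Let $E=\dR^2\oplus K$ with a locally
convex space $K$, and let $\sigma$ be the standard form on $\dR^2$, with null space
$K$. Let $W$ be the Schr\"odinger system over $\dR^2$ with parameter $1$. For a
non-empty set $X$ of continuous functionals on $K$, the formulas
\[
\pi_1(v,k):=\bigoplus_{u\in X}e^{iu(k)}W(v),\qquad
T_\hbar(v_1,v_2,k):=|\hbar|^{1/2}(\operatorname{sgn}(\hbar)v_1,v_2,k)
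\]
define a well-matched family. For $\mu$ concentrated on $K$ and $\hbar\ne0$ we have
$N_\mu(\hbar)=\sup_{u\in X}\bigl|\wh\mu[\,|\hbar|^{1/2}u]\bigr|$.

\begin{example}[Invariance cannot be omitted]
Let $X=\mathbb Zu$ with $u(k)=2\pi$ for some $k\in K$, and let
$\mu=\delta(0)-\delta(k)$. Then $N_\mu(1)=0$, whereas $N_\mu(\hbar)=2$ whenever
$|\hbar|^{1/2}$ is irrational. So in the situation of Theorem~\ref{thm:main}(c)
both continuity and injectivity may fail.
\end{example}

\begin{example}[The classical norm in \eqref{eq:liminf}]\label{ex:borel}
Let $K$ have the Hamel basis $(e_t)_{t\in[0,1]}$, so that its functionals are the
real functions on $[0,1]$. Split $[0,1]$ into two sets $A$, $B$ of outer Lebesgue
measure one. Let $\rho\le\tau$ be the weak topologies defined on $K$ by $C[0,1]$
and by $C[0,1]+\dR1_A$, combined with the usual topology of $\dR^2$. Take
$X=C[0,1]$. Then $e^{iF}\pi_\hbar$ is unitarily equivalent to $\pi_\hbar$ for
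$F\in E'_\rho$ and $\hbar\ne0$, so these $\pi_\hbar$ are $E'_\rho$-invariant.

The map $t\mapsto e_t$ is $\tau$-continuous on $A$ and on $B$. It carries the
traces of Lebesgue measure on these sets to probability measures
$\mu_A,\mu_B\in M^\tau(E)$. For $\mu=\mu_A-\mu_B$ we get $\wh\mu=0$ on $E'_\rho$,
but $\wh\mu[1_A]=e^i-1$. Thus $N_\mu(\hbar)=0$ for all $\hbar\ne0$, while
$\norm{\wh\mu}_0>0$. Hence $E'_\rho$ cannot be replaced by $E'_\tau$ in
\eqref{eq:liminf}, and the equality of the two suprema stated in
\cite[Subsection~4.1]{HRS} does not extend from $\cM(E)$ to $M^\tau(E)$.
\end{example}

\end{document}
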